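\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand{\iet}{\mathcal G}
\newcommand{\ietf}{\overline{\mathcal G}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\SAF}{\mathrm{SAF}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}

\title[Commutators and word maps for IET and FIET]{Commutator length one and word maps for Interval Exchange Transformations with or without Flips.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\iet_0$ be the derived subgroup of the group $\iet$ of Interval Exchange Transformations, and let $\ietf$ be the group of Interval Exchange Transformations with flips. Guelman and Liousse proved that every element of $\ietf$ is a product of $6$ commutators, and left open the existence of such a bound for $\iet$.

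We prove that in both $\ietf$ and $\iet_0$ every element is a single commutator. More generally, a nontrivial word is surjective on either group if and only if it is not a proper power. We also show that every element is a product of two conjugates of the rotation of angle $\frac13$, and that the involution length of both groups is exactly $3$.
\end{abstract}

\maketitle

\section{Introduction.}

Let $J$ be a bounded half-open interval. Cutting $J$ into finitely many subintervals and reassembling them by translations defines an \textbf{interval exchange transformation (IET)}. If the pieces may also be reversed, the map is an \textbf{interval exchange transformation with flips (FIET)}. Maps that differ at finitely many points are identified. This gives two groups $\iet_J\subset\ietf_J$, written $\iet$ and $\ietf$ when $J$ is $I=[0,1)$. We put $\iet_0=[\iet,\iet]$, and we denote by $R_\alpha$ the rotation $x\mapsto x+\alpha \pmod 1$.

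\smallskip

The group $\iet_0$ is simple, by work of Arnoux--Fathi \cite{Ar}, Sah and Vorobets \cite{Vo}. The simplicity of $\ietf$ is due to Arnoux \cite{Ar}. Hence each of these two groups is generated by its commutators $[f,g]=fgf^{-1}g^{-1}$, and also by its involutions. The question is how many factors are needed.

\begin{defi}
Let $H$ be a group. We denote by $c(H)$ the least $c\leq\infty$ such that every element of $[H,H]$ is a product of $c$ commutators of elements of $H$. An \textbf{involution} is an element whose square is trivial. The \textbf{involution length} of $H$ is the least $l\leq \infty$ such that every element of $H$ is a product of $l$ involutions. A word $w$ of a free group $\F$ is \textbf{surjective on $H$} if every element of $H$ is a \textbf{value} of $w$, that is, the image of $w$ under some morphism $\F\to H$.
\end{defi}

Guelman and Liousse \cite{GL1} proved that $c(\ietf)\leq6$, and that $c(\iet)\leq5$ provided $c(\iet)$ is finite. In the appendix of the arXiv version they bound the involution length of $\ietf$ by $12$. In \cite{GL2} they bound the number of involutions for some families in $\iet_0$, and show that two involutions do not always suffice there. To our knowledge these are the best bounds stated for these groups.

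A related result is due to Matui \cite{Ma}: in the topological full group of an almost finite groupoid, every element of the kernel of the index map is a product of four elements of finite order. Groups of IET with breakpoints in a finitely generated subgroup of $\R$ are topological full groups, and IET of finite order are commutators. So this theorem offers a route to $c(\iet)\leq4$, although we have not seen this recorded.

\smallskip

Our first theorem gives the exact values.

\begin{theo}\label{thOre}
$c(\ietf)=c(\iet)=c(\iet_0)=1$.
\end{theo}

This is the analogue of Ore's conjecture for finite simple groups, proved in \cite{LOST}. We deduce it from the analogue of Thompson's conjecture, which asks for a conjugacy class whose square is the whole group. \emph{Throughout the paper, $G$ denotes either $\ietf$ or $\iet_0$.}

\begin{theo}\label{thTh}
For every $n\geq3$, every element of $G$ is a product of two conjugates in $G$ of $R_{1/n}$.
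\end{theo}

The commutator can in fact be replaced by any word that is not a proper power.

\begin{theo}\label{thW}
A nontrivial word $w$ is surjective on $G$ if and only if it is not a proper power. If $w$ is a proper power, every element of $G$ is a product of two values of $w$.
\end{theo}

For infinite symmetric groups, the surjectivity of words that are not proper powers is a theorem of Lyndon, Dougherty and Mycielski (see \cite{DM}).

\begin{theo}\label{thInv}
The involution length of $G$ is exactly $3$.
\end{theo}

In particular, Theorem \ref{thTh} fails for $n=2$. The upper bound in Theorem \ref{thInv} is the counterpart of Ryzhikov's theorem on automorphisms of complete Boolean algebras \cite{Ry}. The algebra of finite unions of intervals is not complete, so that theorem does not apply here.

\smallskip

The proofs share one scheme. An aperiodic map is a tall tower over a first return map $g$. In Section 3, following Matui's strategy, we write $g$ as a product of boundedly many involutions. Up to conjugacy, the factors of $g$ may be placed on different levels of the tower, where they commute. A similar displacement underlies the argument of Dennis and Vaserstein \cite{DV} used in \cite{GL1}. The new step is to solve the required equation for the periodic part of the tower in such a way that these factors can be inserted into the solution at no cost. Section 4 does this for Theorems \ref{thOre} and \ref{thTh}, and Section 5, independently, for Theorem \ref{thW}. The lower bound in Theorem \ref{thInv} is proved in the appendix.

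\section{Preliminaries.}

\subsection{Domains and the SAF invariant.}
A \textbf{domain} is a finite disjoint union of bounded intervals, considered up to finite sets. Its total length is $|X|$. The product of a finite set and a domain is a domain. Two domains of the same length are related by a piecewise translation, and the groups $\iet_X\subset\ietf_X$ are defined as for an interval. Pointwise statements are understood outside a countable set. This is harmless, since two FIET that agree outside a countable set are equal in $\ietf_X$.

If an IET $f$ translates intervals of lengths $\lambda_i$ by $\delta_i$, its Sah--Arnoux--Fathi invariant is $\SAF(f)=\sum\lambda_i\otimes\delta_i\in\R\otimes_\Q\R$. We use the following result \cite[Theorems 1.1 and 1.2, Section 3]{Vo}.

\begin{quote}
\emph{For every interval $J$, the map $\SAF$ is a morphism from $\iet_J$ onto $\R\wedge_\Q\R$. Its kernel is $[\iet_J,\iet_J]$. This kernel contains all elements of finite order and is generated by involutions.}
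\end{quote}

It follows that $\SAF$ is defined on every $\iet_X$, is invariant under conjugation by piecewise translations, and is additive over invariant subdomains.

If $G=\ietf$, we put $G_X=\ietf_X$ and call every piecewise isometric bijection between domains \textbf{admissible}. If $G=\iet_0$, we put $G_X=[\iet_X,\iet_X]$ and call only the piecewise translations admissible. We write $f\sim f'$ when $f$ and $f'$ are conjugate by an admissible map. Such a map carries $G_X$ onto $G_{X'}$. After rescaling, every $G_X$ is isomorphic to $G$, so it is generated by involutions.

If $Y\subset X$, we identify $G_Y$ with the subgroup of $G_X$ supported in $Y$. Factorizations obtained on disjoint invariant subdomains can thus be glued.

\subsection{Periodic maps.}
A map is \textbf{periodic} if it has finite order. It is \textbf{aperiodic} if none of its positive powers fixes an interval pointwise. The next lemma is classical.

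\begin{lemm}\label{dec}
For $f\in G_X$ there is a partition $X=P\sqcup M$ into invariant domains such that $f|_P\in G_P$ is periodic and $f|_M\in G_M$ is aperiodic.
\end{lemm}

\begin{proof}
First let $f$ be a right continuous IET and $x$ a periodic point. Let $\epsilon\geq0$ be the least distance from a point of its orbit to the left endpoint of the continuity interval containing that point. Then $f^t(x-\epsilon)=f^t(x)-\epsilon$ for all $t\geq 0$. So $x-\epsilon$ has the same period as $x$, and its orbit contains one of the finitely many left endpoints. Hence all periods divide some integer $d$.

An FIET $f$ lifts to an IET on two oppositely oriented copies of $X$. So in all cases there is $d$ such that an interval fixed pointwise by a positive power of $f$ is fixed pointwise by $f^d$. Take $P=\Fix(f^d)$. If $G=\iet_0$, then $\SAF(f|_P)=0$, hence $\SAF(f|_M)=0$.
\end{proof}

Let $C_k(X)$ be the set of elements of $G_X$ all of whose orbits have exactly $k$ points. A periodic map is a finite disjoint union of such maps.

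\begin{lemm}\label{fin}
Any two elements of $C_k(X)$ are conjugate by an admissible map. If $f\in C_k(X)$ and $q$ is an element of order $k$ of a finite group $Q$, then there is a morphism $\rho:Q\to G_X$ such that $\rho(q)=f$, and such that $\rho(q')\in C_{k'}(X)$ whenever $q'$ has order $k'$.
\end{lemm}

\begin{proof}
Place $X$ in $\R$. The points that are smallest in their $f$-orbit form a domain $A$ of length $|X|/k$. The map $(t,x)\mapsto f^t(x)$ conjugates the shift of $\Z/k\Z\times A$ to $f$, which proves the first claim. Now let $Q$ act by left multiplication on $Q\times J$, where $|J|=|X|/\#Q$. An element of order $k'$ acts as an element of $C_{k'}(Q\times J)$. By the first claim, we can transport this action to $X$ so that $q$ acts as $f$.
\end{proof}

\begin{coro}\label{per}
Let $f\in G_X$ be periodic.
\begin{enumerate}
\item For every $n\geq2$, $f$ is a product of two elements of $C_n(X)$. In particular, it is a product of two involutions.
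\item The map $f$ is a value in $G_X$ of every nontrivial word $w$.
\end{enumerate}
\end{coro}

\begin{proof}
We may assume that $f\in C_k(X)$. By Lemma \ref{fin}, it suffices to find an element of order $k$ of the required form in some finite group.

(1) In $(\Z/k\Z)^n\rtimes\Z/n\Z$, let $\sigma$ be the cyclic shift and $e=(1,0,\dots,0)$. The elements $e\sigma e^{-1}$ and $\sigma^{-1}$ have order $n$. Their product $(1,-1,0,\dots,0)$ has order $k$.

(2) This is the well-known potency of free groups. Let $p^j$ be a prime power. Free groups are residually finite $p$-groups, so $w$ has order at least $p^j$ in some finite $p$-group quotient. Factoring out a central subgroup of order $p$ divides the order of $w$ by $1$ or $p$. Repeating this, we reach a quotient where the order is exactly $p^j$. Take the product of these quotients over the primes dividing $k$.
\end{proof}

\subsection{Towers.}
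Let $B$ be a domain and $r:B\to\{1,2,\dots\}$ a step function. Put
$$B(t)=\{x\in B: r(x)>t\},\qquad B^r=\{(t,x): t\geq0,\ x\in B(t)\}.$$
For $g\in\ietf_B$, the \textbf{tower} over $g$ is the map of $B^r$ given by
$$T_{r,g}(t,x)=\begin{cases}(t+1,x)&\text{if } x\in B(t+1),\\ (0,g(x))&\text{otherwise.}\end{cases}$$
The map $T_r:=T_{r,\id}$ is periodic, and $T_{r,g}=g\,T_r$ if we let $g$ act on level $0$. Hence $T_{r,g}\in G_{B^r}$ if and only if $g\in G_B$. Moreover $\SAF(T_{r,g})=\SAF(g)$ when $g$ is an IET.

Given maps $g_t\in G_{B(t)}$, we denote by $(g_t)$ the map $(t,x)\mapsto(t,g_t(x))$. The following is the usual computation in a wreath product, allowing for variable heights.

\begin{lemm}\label{twist}
If $c=(g_t)$ and $g=\cdots g_2g_1g_0\in G_B$, then $T_r\,c\sim T_{r,g}$.
\end{lemm}

\begin{proof}
Put $k_t=\cdots g_{t+1}g_t\in G_{B(t)}$ and $K=(k_t)$. Let $(t,x)\in B^r$ and $y=g_t(x)$. If $y\in B(t+1)$, then $k_t(x)=k_{t+1}(y)\in B(t+1)$, and both $KT_rc$ and $T_{r,g}K$ send $(t,x)$ to $(t+1,k_t(x))$. Otherwise $k_t(x)=y$, and both maps send $(t,x)$ to $(0,g(y))$.
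\end{proof}

We also need a version for domains of Alpern's multiple Rokhlin lemma \cite{Al}.

\begin{lemm}\label{alp}
Let $f\in G_X$ be aperiodic, and let $h_1,\dots,h_s$ be positive integers, not necessarily distinct, with greatest common divisor $1$. Then $f\sim T_{r,g}$, where $g\in G_B$, the base $B=B_1\sqcup\dots\sqcup B_s$ consists of domains of equal length, and $r=h_i$ on $B_i$.
\end{lemm}

\begin{proof}
Fix a large integer $N$. On each of its pieces, $f^t$ ($t\geq1$) is a nonzero translation or a reflection. In the second case the center is not interior to the piece, since $f^{2t}$ fixes no interval. So $X$ can be cut into intervals $U_1,\dots,U_n$ with $U_i\cap f^t(U_i)=\emptyset$ for $0<t<N$. Put
$$A_0=\emptyset,\qquad A_i=A_{i-1}\cup\Bigl(U_i\setminus\bigcup_{|t|<N}f^t(A_{i-1})\Bigr),\qquad A=A_n.$$
Then $A\cap f^t(A)=\emptyset$ for $0<t<N$, and $X=\bigcup_{|t|<N}f^t(A)$. So the first return time to $A$ is a step function with values in $[N,2N-1]$. Let $A^H\subset A$ be the domain where it equals $H$. The columns $\bigsqcup_{0\leq t<H}f^t(A^H)$ partition $X$.

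Let $\Sigma=\sum h_i$, and choose integers $z_i$ with $\sum z_ih_i=1$. Write $H=q\Sigma+e$ with $0\leq e<\Sigma$, and put
$$n_i=q+ez_i,\qquad n_i'=q+1-(\Sigma-e)z_i .$$
These integers are nonnegative if $N$ is large enough. They satisfy
$$\sum n_ih_i=\sum n_i'h_i=H,\qquad (\Sigma-e)\,n_i+e\,n_i'=H .$$
Cut $A^H$ into two domains, of proportions $(\Sigma-e)/\Sigma$ and $e/\Sigma$. Split the column over the first into consecutive blocks, with $n_i$ blocks of type $i$ and height $h_i$ for each $i$. Split the column over the second in the same way, using the $n_i'$.

Let $B_i$ be the union of the bottom levels of all blocks of type $i$. Then $|B_i|=\sum_H|A^H|H/\Sigma=|X|/\Sigma$. The map $(t,x)\mapsto f^t(x)$ conjugates $T_{r,g}$ to $f$, where $g$ is the first return map to $B$. Finally $g\in G_B$, because $f\in G_X$.
\end{proof}

\section{The adapted Matui argument.}

\subsection{A first uniform bound.}
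The next proposition is the analogue of Matui's theorem \cite{Ma}. Our proof is direct and includes flips. It obtains an almost invariant partition into finite sets by taking minima for a random order, a device known from min-wise hashing \cite{Br}.

\begin{prop}\label{seven}
Every $f\in G_X$ is a product of $7$ involutions of $G_X$.
\end{prop}

\begin{proof}
We may assume that $X=I$. Write $f=i_1\cdots i_k$ as a product of involutions of $G$, and put $\epsilon=1/(2k^2)$.

\smallskip
\noindent\textit{Step 1: an almost invariant partition.}
Let $S$ be a finite set of isometries of $\R$ containing all the pieces of the $i_j$. The group $\langle S\rangle$ is virtually abelian, hence amenable. So it contains a nonempty finite set $\Phi$ with $\#(\Phi s\,\triangle\,\Phi)\leq\epsilon\,\#\Phi$ for all $s\in S$.

Let $\Psi=\Phi\cup\Phi S$. Take a bounded interval $L$ containing $\psi(I)$ for all $\psi\in\Psi$, and cut it into equal cells. Let $V$ be the set of $x\in I$ such that $\psi(x)$ and $\psi'(x)$ lie in the same cell for some $\psi\neq\psi'$ in $\Psi$. Distinct isometries of $\R$ agree in at most one point, so $|V|\leq\epsilon$ if the cells are short enough.

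Order the cells uniformly at random, and keep the usual order inside each cell. This gives a total order on $L$. For $x\in I$, let $\pi(x)$ be the least element of $\Phi x=\{\phi(x):\phi\in\Phi\}$. The map $\pi$ is given by an element of $\Phi$ on each of finitely many intervals. Its fibers have at most $\#\Phi$ points. The set
$$U_j=\{x\in I:\pi(i_j(x))\neq\pi(x)\}$$
is an $i_j$-invariant domain.

Let $x\notin V$, and let $s\in S$ satisfy $i_j(x)=s(x)$. Then $x\in U_j$ exactly when the least element of $\Phi x\cup\Phi sx$ is not in $\Phi x\cap\Phi sx$. This has probability $\#(\Phi\,\triangle\,\Phi s)/\#(\Phi\cup\Phi s)\leq\epsilon$. So the expectation of $|U_j|$ is at most $2\epsilon$. We fix an order for which $\sum_j|U_j|\leq2k\epsilon=1/k$.

\smallskip
\noindent\textit{Step 2: the factorization.}
Write $i_j=i_j'i_j''$, where $i_j''$ is the part of $i_j$ supported in $U_j$ and $i_j'$ is the part supported in its complement. Each $i_j'$ preserves every fiber of $\pi$, so $p=i_1'\cdots i_k'$ is periodic. We have $f=p\,e$ with $e=e_1\cdots e_k$, where $e_j$ is a conjugate of $i_j''$.

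All the $e_j$ are supported in a domain $B$ of length $1/k$. Identify $I$ with $B^r$, where $r\equiv k$ and $B$ is level $0$. By Lemma \ref{twist},
$$e\,T_r=T_{r,e}\sim T_r\,c,\qquad\text{where } c=(g_t) \text{ and } g_t=e_{k-t}.$$
The map $c$ is an involution. By Corollary \ref{per}(1), each of $T_r$ and $p$ is a product of two involutions. So $eT_r$ is a product of $3$ involutions, $e$ of $5$, and $f$ of $7$.
\end{proof}

\subsection{From seven involutions to three.}

\begin{prop}\label{three}
Every $f\in G_X$ is the product of a periodic element and an involution of $G_X$. In particular, it is a product of $3$ involutions.
\end{prop}

\begin{proof}
By Lemma \ref{dec} we may assume that $f$ is aperiodic. Lemma \ref{alp}, with heights $7$ and $8$, gives $f\sim T_{r,g}$ with $r\geq7$ and $g\in G_B$. By Proposition \ref{seven}, $g=g_6\cdots g_0$ for some involutions $g_t\in G_B$. Put $g_7=\id$. Then $c=(g_t)$ is an involution, and $f\sim T_r\,c$ by Lemma \ref{twist}.
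\end{proof}

\section{Every element of $\ietf$ and of $\iet_0$ is a commutator.}

We fix $n\geq3$ in this section.

\subsection{Background material.}

\begin{lemm}\label{class}
The set $C_n(I)$ is the conjugacy class of $R_{1/n}$ in $G$. For every domain $B$ and every $L\geq6$, each element of $G_B$ is a product of exactly $L$ elements of $C_n(B)$.
\end{lemm}

\begin{proof}
Let $u\in C_n(I)$. By Lemma \ref{fin}, $u=hR_{1/n}h^{-1}$ with $h$ admissible. If $G=\ietf$, this proves the first claim. If $G=\iet_0$, choose an IET $z_0$ of $[0,\frac1n)$ with $\SAF(z_0)=-\frac1n\SAF(h)$. Let $z$ act as a translated copy of $z_0$ on each $[\frac in,\frac{i+1}n)$. Then $z$ commutes with $R_{1/n}$ and $hz\in\iet_0$, so we may replace $h$ by $hz$.

For $L=6$, the second claim follows from Proposition \ref{three} and Corollary \ref{per}(1). For larger $L$, choose the first $L-6$ factors arbitrarily.
\end{proof}

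Let $\sigma_N$ be the cycle $(0,1,\dots,N-1)$. Call $\sigma_N=\alpha\beta$ a \textbf{good factorization} if all nontrivial cycles of $\alpha$ and $\beta$ have length $n$, and $\alpha$ and $\beta$ have no common fixed point. A point fixed by one of them is a \textbf{leaf}.

Suppose that a good factorization has a leaf. Since $\alpha\beta$ and $\beta\alpha$ are conjugate, we can exchange the factors if necessary and relabel the points so that $\beta$ fixes $N-1$. Extend $\alpha$ and $\beta$ by the identity. Then
\begin{equation}\label{ins}
\sigma_{N+n-1}=\alpha\beta',\qquad \beta'=\beta\circ(N-1,N,\dots,N+n-2),
\end{equation}
is again a good factorization. It loses the leaf $N-1$ and gains the $n-1$ leaves $N,\dots,N+n-2$.

Start from $\sigma_n=\sigma_n\circ\id$, which has $n$ leaves, and perform this operation four times. We obtain a good factorization of $\sigma_{5n-4}$ with $5n-8\geq7$ leaves.

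\subsection{Proof of Theorem \ref{thTh}.}
By Lemma \ref{class}, we have to write each $f\in G_X$ as a product of two elements of $C_n(X)$. By Lemma \ref{dec} and Corollary \ref{per}(1), we may assume that $f$ is aperiodic.

Put $N=5n-4$ and $N'=N+n-1$; these integers are coprime. Take a good factorization $\sigma_N=\alpha\beta$ with at least $7$ leaves and with $\beta(N-1)=N-1$. Let $\sigma_{N'}=\alpha\beta'$ be as in \eqref{ins}. By Lemma \ref{alp} we may assume that $f=T_{r,g}$ with $g\in G_B$, where $B=B_1\sqcup B_2$, $r=N$ on $B_1$ and $r=N'$ on $B_2$. Define
$$u_0(t,x)=(\alpha(t),x),\qquad v_0(t,x)=\begin{cases}(\beta(t),x)&\text{if }x\in B_1,\\ (\beta'(t),x)&\text{if }x\in B_2.\end{cases}$$
Then $u_0v_0=T_r$, and all nontrivial orbits of $u_0$ and $v_0$ have $n$ points. The sets $\Fix(u_0)$ and $\Fix(v_0)$ are disjoint. Their union meets level $t$ in $\{t\}\times Y_t$, where
\begin{itemize}
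\item $Y_t=B$ if $t<N-1$ is a leaf, which happens for at least $6$ values of $t$;
\item $Y_{N-1}=B_1$, and $Y_t=B_2$ for $N\leq t<N'$;
\item $Y_t=\emptyset$ otherwise.
\end{itemize}
Each $\{t\}\times Y_t$ lies entirely in $\Fix(u_0)$ or entirely in $\Fix(v_0)$.

Choose $g_t\in C_n(Y_t)$ arbitrarily for $t\geq N-1$, and put $g_t=\id$ when $Y_t=\emptyset$. By Lemma \ref{class}, the remaining $g_t\in C_n(B)$ can be chosen so that $\cdots g_1g_0=g$. Write $(g_t)=c_2c_1$, with $c_1$ supported in $\Fix(u_0)$ and $c_2$ supported in $\Fix(v_0)$. Then $u=c_1u_0$ and $v=v_0c_2$ belong to $C_n(B^r)$. By Lemma \ref{twist},
$$uv=c_1T_rc_2\sim T_rc_2c_1\sim T_{r,g}=f. \eqno\square$$

\subsection{Proof of Theorem \ref{thOre}.}
Let $f\in G$, and write $f=uv$ with $u,v\in C_3(I)$. Since $u^{-1}\in C_3(I)$, Lemma \ref{class} gives $h\in G$ with $v=hu^{-1}h^{-1}$. Thus $f=[u,h]$. This proves $c(\ietf)=c(\iet_0)=1$. It also proves $c(\iet)=1$, because $[\iet,\iet]=\iet_0$. \hfill$\square$

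\section{Conditions for surjectivity of word maps.}

Until Section \ref{conv}, $w$ is a nontrivial word that is not a proper power. Conjugating $w$ does not change its set of values, so we assume that $w=w_\ell\cdots w_1$ is cyclically reduced. Let $\mathcal A$ be the set of generators occurring in $w$, and $\F$ the free group on $\mathcal A$. For $a\in\mathcal A$, let $m_a$ be the number of indices $j$ with $w_j=a^{\pm1}$.

\subsection{Background material.}
We use labeled graphs in the manner of Stallings \cite{St}. A \textbf{graph} is a finite oriented graph with edges labeled by $\mathcal A$, such that at each vertex at most one edge with a given label arrives and at most one leaves. Crossing an $a$-edge reads $a$ or $a^{-1}$, according to the direction.

The graph is \textbf{complete} if ``at most one'' is always ``exactly one''. A complete graph is the same thing as a left action of $\F$ on a finite set. Any graph can be completed by adding edges only, since a partial bijection of a finite set extends to a permutation.

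A \textbf{track} is a path whose edge crossings carry consecutive indices $j\in\Z/\ell\Z$, the crossing of index $j$ reading $w_j$. A \textbf{step} is a track with indices $1,\dots,\ell$; it leads from a vertex $z$ to $wz$. A \textbf{$w$-cycle} is a closed track made of one or more steps. In a complete graph, the $w$-cycles (each traversed once) correspond to the orbits of $w$.

Tracks never backtrack, since $w$ is cyclically reduced. One crossing and its index determine the maximal track through that crossing. The cyclic permutations of $w$ and of $w^{-1}$ are $2\ell$ distinct words, because $w$ is neither a proper power nor conjugate to its inverse. Therefore:

\smallskip
\noindent$(*)$ \emph{If two tracks run along the same path of length $\ell$, they do so in the same direction and with the same indices.}

\begin{defi}
Fix an $a$-edge $e$ in the Cayley tree of $\F$. For each of the $m_a$ indices $j$ with $w_j=a^{\pm1}$, take the step that crosses $e$ with index $j$, and prolong it by two steps on each side. These $m_a$ tracks are the \textbf{strands}. Their union is the \textbf{star} of type $a$, and $e$ is its \textbf{center}.
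\end{defi}

The first and last steps of a strand meet no other strand. Indeed, otherwise the two strands would share a segment of length greater than $\ell$ containing $e$. By $(*)$ they would cross $e$ with the same index, and so be equal. In particular, the two ends of each strand have degree $1$ in the star.

\begin{defi}
Take finitely many disjoint stars, and list all their strands in some order. Identify the last vertex of each strand with the first vertex of the next one. The result is a \textbf{chain}. The concatenation of the strands is its \textbf{main track}.
\end{defi}

A chain is a graph in our sense, because $w_1\neq w_\ell^{-1}$.

\begin{lemm}\label{chain}
In a chain, every maximal track of positive length is finite and has distinct endpoints. In particular, a chain contains no $w$-cycle.
\end{lemm}

\begin{proof}
The main track is finite, and its ends are distinct vertices of degree $1$. So it is maximal and has the required property.

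Let $\tau$ be a maximal track that visits some vertex twice. Then $\tau$ contains a simple closed subpath. Since stars are trees, this subpath goes through an identified vertex. The two steps of the main track adjacent to that vertex form an arc whose interior vertices have degree $2$. So $\tau$ runs along the whole of at least one of these two steps. By $(*)$, $\tau$ is the main track. Hence all other maximal tracks are injective paths.
\end{proof}

\subsection{A finite action adapted to $w$.}
Fix $a_0\in\mathcal A$ and put $m=m_{a_0}$. Take six stars of type $a_0$, named $x_1,y_1,x_2,y_2,x_3,y_3$. Each name occurs $m$ times in the word
$$W=\prod_{j=1}^3x_j^{m-1}y_j^{m-1}x_jy_j .$$
So we can form a chain $D$ from these stars, listing the strands so that the names of their stars spell $W$ from right to left.

\begin{prop}\label{model}
There is a complete graph $\Omega$ with the following properties.
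\begin{enumerate}
\item The sizes $h_1,\dots,h_s$ of the orbits of $w$ have greatest common divisor $1$.
\item The graph $\Omega$ contains pairwise disjoint copies $D_1,\dots,D_s$ of $D$, such that the main track of $D_i$ lies on the $i$-th $w$-cycle.
\end{enumerate}
\end{prop}

\begin{proof}
Take one new star of each type $a\in\mathcal A$, and call these stars \textbf{switches}. Together they have $\ell$ strands $\lambda_1,\dots,\lambda_\ell$. Join them with $\ell+1$ copies of $D$ into a chain $E$ whose main track is
$$\gamma_0\,\lambda_1\,\gamma_1\,\lambda_2\cdots\lambda_\ell\,\gamma_\ell ,$$
where the $\gamma_i$ are the main tracks of the copies of $D$. These copies are pairwise disjoint.

\smallskip
\noindent\textit{Step 1: a graph with more copies of $E$ than $w$-cycles.}
Complete $E$ to a graph $Z_0$ by adding edges, which we call \textbf{free}. Let $\kappa$ be the number of $w$-cycles of $Z_0$. Recording the successive crossings of free edges by a $w$-cycle gives a word in the free group on the set of free edges.

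This word is nonempty, by Lemma \ref{chain}. It is also reduced. Indeed, suppose that two successive recorded crossings were inverse to each other. The part of the cycle between them has positive length, since tracks do not backtrack. It would thus be a maximal track of $E$ with equal endpoints, contrary to Lemma \ref{chain}.

By residual finiteness, the free group on the free edges has a finite quotient $Q$ in which each of these $\kappa$ words has order greater than $\kappa$. Let $Z$ be the corresponding cover of $Z_0$. Its vertices are the pairs $(z,q)$ with $q\in Q$. An edge $z\to z'$ of $E$ lifts to the edges $(z,q)\to(z',q)$. A free edge with image $\bar e\in Q$ lifts to the free edges $(z,q)\to(z',\bar eq)$.

Thus $Z$ is complete, and consists of $\#Q$ disjoint copies of $E$ together with free edges. A $w$-cycle of $Z_0$ whose word has order $d$ in $Q$ has $\#Q/d$ lifts. So $Z$ has fewer than $\#Q$ $w$-cycles.

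Let $Z^+$ be $Z$ together with one new vertex, carrying a free loop for each label. Each of $Z$ and $Z^+$ has at most $\#Q$ $w$-cycles, and every $w$-cycle crosses a free edge.

\smallskip
\noindent\textit{Step 2: switching.}
We modify $Z$ and $Z^+$ in the same way. Choose a set of at most $\#Q$ free edges that meets every $w$-cycle. To each chosen edge $e$, assign its own copy of $E$. Let $e'$ be the center of the switch of that copy with the same label as $e$. Exchange the terminal vertices of $e$ and $e'$. The resulting graph is complete, and all copies of $D$ are intact.

Consider a $w$-cycle of the new graph. It crosses a modified edge, since otherwise it would be an old $w$-cycle avoiding the chosen edges. Let $j$ be the index of this crossing. The modified edge has the same initial vertex, or the same terminal vertex, as one of the centers $e'$. At that vertex, the cycle is in the same position as the strand $\lambda$ that crossed $e'$ with index $j$.

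Follow the cycle away from the modified edge, forwards or backwards as appropriate. It runs along $\lambda$ to one of its ends, and then along the whole main track of the adjacent copy of $D$. No modified edge is met on the way, since $\lambda$ crosses $e'$ only once and $e'$ is the only modified edge in its copy of $E$.

So every $w$-cycle contains the main track of some copy of $D$, and we select one such copy for each cycle. Distinct cycles receive distinct copies, because a track lies on only one $w$-cycle.

\smallskip
Let $\Omega$ be the disjoint union of the two modified graphs. Then (2) holds. The numbers of vertices of these two graphs differ by $1$, and each is a sum of some of the $h_i$. This gives (1).
\end{proof}

\subsection{Proof of Theorem \ref{thW}: words that are not proper powers.}
Let $f\in G_X$. By Lemma \ref{dec} and Corollary \ref{per}(2), we may assume that $f$ is aperiodic. Take $\Omega$ as in Proposition \ref{model}. By Lemma \ref{alp}, we may assume that $f=T_{r,g}$ with $g\in G_B$, where $B=\{1,\dots,s\}\times J$ for an interval $J$, and $r=h_i$ on $\{i\}\times J$.

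\smallskip
\noindent\textit{The base.}
By Proposition \ref{three}, $g=\iota_1\iota_2\iota_3$ for some involutions $\iota_j\in G_B$. There are involutions $x_j,y_j\in G_B$ such that
$$x_j^{m-1}y_j^{m-1}x_jy_j=\iota_j .$$
If $m$ is odd, take $x_j=\iota_j$ and $y_j=\id$. If $m$ is even, the equation reads $(x_jy_j)^2=\iota_j$. We solve it on the support of $\iota_j$ by applying Lemma \ref{fin} to the dihedral group of order $8$ and its central element of order $2$. With these values, $W=g$.

\smallskip
\noindent\textit{The periodic part.}
Let $z_0,\dots,z_\nu$ be the vertices of $D$ at which the successive steps of the main track begin and end. They are distinct by Lemma \ref{chain}, so $h_i>\nu$ for all $i$. For a vertex $z$ of $D$, let $z^i$ be its copy in $D_i$.

Let $\rho_0$ be the action of $\F$ on $\Omega\times J$ through the first factor. Identify $(t,(i,\xi))\in B^r$ with $(w^tz_0^i,\xi)\in\Omega\times J$. Then $\rho_0(w)=T_r$.

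For each vertex $z$ of $D$, we also write $\{z\}\times B$ for $\bigcup_i\{z^i\}\times J$. These sets are pairwise disjoint, and $\{z_t\}\times B$ is level $t$ of the tower. If $z\to z'$ is an $a$-edge of $D$, then $\rho_0(a)$ sends $(z,b)$ to $(z',b)$ for all $b\in B$.

\smallskip
\noindent\textit{Inserting the involutions.}
We define a new action $\rho$ by changing only the generator $a_0$, and only on six sets. If $z\to z'$ is the center of the star of $D$ named $x\in\{x_1,\dots,y_3\}$, put
$$\rho(a_0)(z,b)=(z',x(b))\qquad(b\in B).$$
Each $\rho_0(a)$ is a periodic IET, and $\rho(a_0)$ is the product of $\rho_0(a_0)$ and an involution of $G_{B^r}$. So $\rho$ takes its values in $G_{B^r}$.

A step of $\Omega$ that crosses a center of $D_i$ is determined by that center and the index of the crossing. It is therefore the middle step of a strand of $D_i$. Hence $\rho(w)=T_r$ outside the levels $0,\dots,\nu-1$.

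For $t<\nu$, the step from $z_t$ to $z_{t+1}$ stays in $D$ and makes at most one crossing of a center. So
$$\rho(w)(z_t,b)=(z_{t+1},g_t(b)),$$
where $g_t=x^{\pm1}=x$ if this step crosses the center of the star named $x$, and $g_t=\id$ if it crosses no center. Put $g_t=\id$ for $t\geq\nu$. Then $\rho(w)=T_r\circ(g_t)$, and $\cdots g_1g_0=W=g$ by the construction of $D$.

By Lemma \ref{twist}, $\rho(w)\sim T_{r,g}=f$. Conjugating $\rho$ shows that $f$ is a value of $w$. \hfill$\square$

\subsection{Proof of Theorem \ref{thW}: proper powers.}\label{conv}
Let $w=v^d$ be nontrivial, with $d\geq2$. By Proposition \ref{three} and Corollary \ref{per}(2), every element of $G$ is a product of two values of $w$. It remains to find, on some domain, an IET with zero SAF invariant that is not the $d$-th power of any FIET.

Let $\alpha$ be irrational, and let $f_1=T_{r,R_\alpha}$ with base $I$ and $r\equiv d$. Let $f$ be the disjoint union of $f_1$ and $R_{-\alpha}$. Then $\SAF(f)=0$. The map $f$ has exactly two minimal invariant domains, of lengths $d$ and $1$.

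Suppose that $f=h^d$. Then $h$ commutes with $f$ and preserves lengths, so it preserves the domain of $f_1$. There it permutes the minimal invariant domains of $f_1^d$, which are the $d$ levels. This permutation commutes with the $d$-cycle induced by $f_1$, so it is a power of that cycle. Hence $h^d$ preserves each level, whereas $f_1$ does not. This is a contradiction. \hfill$\square$

\appendix
\section{Note on the lower bound for involution length.}

Proposition \ref{three} gives the upper bound in Theorem \ref{thInv}. A product of two involutions is conjugate to its inverse, so the lower bound follows from the next statement. Elements of $\iet_0$ that are not conjugate to their inverses in $\iet$ are given in \cite{GL2}; here conjugation by flips must be excluded as well.

\begin{prop}
Some element of $\iet_0$ is not conjugate to its inverse in $\ietf$.
\end{prop}

\begin{proof}
Choose $\alpha\in(0,1)$ and $0<y_1<y_2<y_3<1$ such that $1,\alpha,y_1,y_2,y_3$ are linearly independent over $\Q$. Let $f_1$ be the first return map of $R_\alpha$ to $Y=[0,y_1)\cup[y_2,y_3)$. It has no proper nonempty invariant subdomain. Since $R_\alpha$ is a tower over $f_1$, we have $\SAF(f_1)=\SAF(R_\alpha)=1\wedge\alpha\neq0$. The disjoint union $f$ of $f_1$ and $R_{-\alpha}$ has zero SAF invariant, so after rescaling it belongs to $\iet_0$.

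Suppose that $hfh^{-1}=f^{-1}$ for some FIET $h$. The two minimal invariant domains of $f$ have different lengths, so $h$ preserves $Y$. On $Y$, write $h(x)=\varepsilon(x)x+\theta(x)$ in $\R/\Z$, where $\varepsilon=\pm1$ and $\theta$ are step functions. The relation $hf_1=f_1^{-1}h$ shows that $\varepsilon$ is $f_1$-invariant, and that $\theta$ is $f_1$-invariant modulo $\Z\alpha$. So $\varepsilon$ is constant, and $\theta$ is congruent to a constant $\theta_0$ modulo $\Z\alpha$.

If $\varepsilon=1$, then $h|_Y$ is an IET. Hence $\SAF(f_1)=-\SAF(f_1)$, which is false.

If $\varepsilon=-1$, then $\theta_0-Y$ is carried onto $Y$ piecewise by powers of $R_\alpha$. For a finite union of arcs, consider the formal sum of its left endpoints minus its right endpoints, in the free abelian group on the set $\R/(\Z+\Z\alpha)$. This sum is additive and $R_\alpha$-invariant. Therefore
$$[0]+[y_2]-[y_1]-[y_3]=[\theta_0-y_1]+[\theta_0-y_3]-[\theta_0]-[\theta_0-y_2].$$
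The four classes on the left are distinct, so $\{[0],[y_2]\}=\{[\theta_0-y_1],[\theta_0-y_3]\}$. Thus $y_2\equiv\pm(y_3-y_1)$ modulo $\Z+\Z\alpha$, contradicting linear independence.
\end{proof}

\end{document}
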